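\documentclass[10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}[1]{\mathbb E\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\ind}[1]{\mathbb I(#1)}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\sT}{\mathsf T}
\newcommand{\bT}{\mathbf T}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\langle b\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}[2]{\medskip\noindent\textsc{Proof of #1} \ref{#2}\ }
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
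\newcommand{\QED}{\hfill$\Box$}
\allowdisplaybreaks

\begin{document}
\title{Analyticity of Pickands' constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Pickands' constant $\HH_\alpha$ is the maximal index of the
shift-invariant class generated by a fractional Brownian motion with Hurst
index $\alpha/2$. Its value is known for $\alpha=1,2$ only. We prove that
$\alpha\mapsto\HH_\alpha$, so far known to be continuous, is real-analytic on
$(0,2)$, and that it has a logarithmic singularity at $\alpha=2$. The Piterbarg
constants and the expected maximum of fractional Brownian motion are
real-analytic as well. Further, we derive a closed-form lower bound which is
tangent to $\HH_\alpha$ at $\alpha=1$. Two applications follow. The expansion
$\HH_\alpha=1-\gamma(\alpha-1)+O((\alpha-1)^2)$ predicted by Delorme, Rosso and
Wiese is correct. The formula $\HH_\alpha=1/\Gamma(1/\alpha)$, a long-standing
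conjecture which Harper disproved for sufficiently small $\alpha$, fails for
every $\alpha<1$ and holds for only finitely many $\alpha\in(0,2]$.
\end{quote}

\section{Introduction}

A shift-invariant homogeneous class of random fields has a maximal index,
which measures the clustering of extremes of the associated max-stable field.
Hashorva \cite{Has} develops the theory of such classes, represents their
maximal indices and characterises when these vanish. In this contribution we
ask how the index depends on the class, for the family in which it first
appeared.

Let $B_\alpha(t),t\in\R$ be a fractional Brownian motion (fBm) with continuous
paths and $\Var B_\alpha(t)=|t|^\alpha$, where $\alpha\in(0,2]$, and put
$$W(t)=\sqrt2B_\alpha(t)-|t|^\alpha,\qquad Z(t)=e^{W(t)},\qquad t\in\R.$$
Then $Z$ is a representer of a stationary Brown--Resnick process \cite{KSH}.
The class it generates is shift-invariant, that is,
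\begin{equation}\label{shift}
\E{F(Z)}=\E{F(Z(\cdot-h))},\qquad h\in\R,
\end{equation}
for all measurable $F\ge0$ with $F(cf)=cF(f)$, $c>0$; see \cite[Section 4]{Has}.
Its maximal index, in the sense of \cite[Section 7.2]{Has}, is Pickands'
constant
$$\HH_\alpha=\lim_{T\to\infty}\frac{\HH_\alpha(T)}T\in(0,\infty),\qquad
\HH_\alpha(T)=\mathbb E\Big\{\sup_{t\in[0,T]}Z(t)\Big\}.$$
Since \cite{Pic} it has been the basic constant in the tail asymptotics of
Gaussian suprema. The only known values are $\HH_1=1$ and $\HH_2=1/\sqrt\pi$.
They agree with the conjecture
\begin{equation}\label{conj}
\HH_\alpha=\frac1{\Gamma(1/\alpha)},
\end{equation}
which is listed among the open problems of \cite{DM}. The simulations of
Dieker and Yakir \cite{DY} speak against it, and Harper \cite{Har} proved that
$\HH_\alpha\ge1.1527^{1/\alpha}/\Gamma(1/\alpha)$ for all sufficiently small
$\alpha$. For other bounds see \cite{Shao,DK}.

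Little is known about $\HH_\alpha$ as a function of $\alpha$. D\c ebicki
\cite{Deb} showed that it is continuous. By a formal perturbation of a path
integral, Delorme, Rosso and Wiese \cite{DRW} obtained
\begin{equation}\label{drw}
\HH_\alpha=1-\gamma(\alpha-1)+O((\alpha-1)^2),\qquad\alpha\to1,
\end{equation}
where $\gamma$ is Euler's constant. Bisewski, D\c ebicki and Rolski \cite{BDR}
proved that $\HH_\alpha(T)$, the Piterbarg constants and the expected maximum
of fBm are differentiable at $\alpha=1$. In \cite[Remark 1]{BDR} they recover
the slope in \eqref{drw}, but with the limits $T\to\infty$ and $\alpha\to1$
taken in the opposite order. As far as we know, $\HH_\alpha$ has not been
shown to be differentiable at any point. The difficulty is that the supremum
is not a smooth functional, while the laws of $B_\alpha$ for different
$\alpha$ are mutually singular on every interval.

Our main result is that \emph{$\HH_\alpha$ is real-analytic on $(0,2)$}. We
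complement it by an explicit lower bound and by the exact form of the
singularity at $\alpha=2$. Together these prove \eqref{drw}, and they show that
\eqref{conj} has only finitely many solutions, none of them in $(0,1)$.

The paper is organised as follows. Section \ref{sec:pre} introduces dyadic
coefficients and trees. Analyticity is the subject of Section \ref{sec:an},
and Section \ref{sec:low} treats the lower bound, the endpoint $\alpha=2$ and
\eqref{conj}. Section \ref{sec:dis} comments on the methods and on what remains
open. The proofs are collected in Section \ref{sec:proofs}, and three
technical lemmas in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Throughout, $N$ is a standard normal random variable independent of everything
else. The letters $c,C$ denote positive constants which may change from line
to line. We write $|u|$ for the $\ell^2$-norm of a vector and $|u|_V$ for the
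norm of its restriction to $V$. For $0<\operatorname{Re}z<2$ put
\begin{equation}\label{omega}
\omega_z=\frac{\Gamma(1+z)\sin(\pi z/2)}\pi,\qquad\text{so that}\quad
|t|^\alpha=\omega_\alpha\int_\R\frac{1-\cos\lambda t}{|\lambda|^{1+\alpha}}\,d\lambda,
\quad\alpha\in(0,2).
\end{equation}

\subsection{Finite horizons}
The first lemma reduces $\HH_\alpha$ to compact time intervals.

\begin{lem}\label{lem:tail}
Let $\theta\in(0,1)$. For $T'\ge T\ge0$, locally uniformly in $\alpha\in(0,2)$,
\begin{gather}
\mathbb E\Big\{\sup_{|t|\ge T}Z(t)^\theta\Big\}\le Ce^{-cT^\alpha},\label{tail}\\
|\HH_\alpha(T')-\HH_\alpha(T)-(T'-T)\HH_\alpha|\le Ce^{-cT^\alpha}.\label{rate}
\end{gather}
\end{lem}

\subsection{Dyadic coefficients}
For $b=(b_0,b_1)\in\R^2$ let $\bb=1+|b|^2$ and
$$Y(t)=b_0+N+\sqrt2B_\alpha(t)+b_1t^\alpha,\qquad t\in[0,1].$$
Let $D$ be the set of dyadic rationals in $[0,1]$, and let $j(x)$ be the least
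$j\ge0$ with $2^jx\in\mathbb Z$. The normalised Faber--Schauder coefficients of
$Y$ are $g_0=Y(0)$, $g_1=Y(1)$ and
$$g_x=2^{j\alpha/2}\Big(Y(x)-\frac{Y(x-2^{-j})+Y(x+2^{-j})}2\Big),\qquad
j=j(x)\ge1.$$
For $j=j(x)\ge1$ the tent $\varphi_x(t)=2^{-j\alpha/2}(1-2^j|t-x|)^+$ has
coefficient $1$ at $x$ and $0$ elsewhere. Covariance estimates of the following
type go back to \cite{CKR}.

\begin{lem}\label{lem:coef}
There are vectors $\mu_z\in\ell^2(D)$ and complex symmetric matrices $\Sigma_z$
indexed by $D$, with entries holomorphic in the strip
$0<\operatorname{Re}z<2$, such that $g$ has mean $\mu_\alpha$ and covariance
$\Sigma_\alpha$ for real $\alpha$. The vector $\mu_z$ is linear in $b$ and
$\Sigma_z$ does not depend on $b$. Locally uniformly in $z$ we have
$|\mu_z|\le C|b|$ and $\|\Sigma_z\|\le C$. For each real $\alpha$ we have
$\Sigma_\alpha\ge cI$.
\end{lem}

A \emph{vertex} is a pair $(j,x)$ with $x\in D$ and $j\ge j(x)$. It is
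\emph{new} if $j=j(x)$. A vector or matrix indexed by $D$ is regarded as indexed
by the vertices, by placing it on the new vertices and filling in zeros. Put
$$y_{j,x}=2^{j\alpha/2}Y(x),\qquad a_z=2^{z/2}.$$
Define a matrix $P$ by $(Pu)_{0,x}=0$ and, for $j\ge1$, by letting $(Pu)_{j,x}$
be the value at $x$ of the linear interpolation of $u_{j-1,\cdot}$. Its row and
column sums are at most $1$ and $2$, so $\|P\|\le\sqrt2$, and
\begin{equation}\label{AR}
y=a_\alpha Py+g.
\end{equation}

\subsection{Trees}
The dyadic subintervals of $[0,1]$ form a binary tree with root $[0,1]$. A
dyadic interval $J=[x,x']$ of length $2^{-j}$ has the two vertices $(j,x)$ and
$(j,x')$. For a vector $u$ we write $u_J\in\R^2$ for its values at these
vertices, and we call $|u_{j,x}-u_{j,x'}|$ the \emph{spread} of $u_J$. Each
vertex belongs to at most two intervals.

By a \emph{tree} we mean a finite set $\sT$ of dyadic intervals which contains
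the root and all ancestors of its members. There are at most $4^n$ trees with
$|\sT|=n$. The set $\partial\sT$ of children of members of $\sT$ which are not
in $\sT$ consists of $n+1$ intervals with disjoint interiors. Put
$\sT^+=\sT\cup\partial\sT$ and $\sT^{++}=(\sT^+)^+$. Let $V(\sT)$ be the set of
vertices of the members of $\sT$. On $V(\sT)$ the vector $Pu$ depends only on
the restriction of $u$ to $V(\sT)$.

Along chains of nested intervals we shall use Young's inequality in the form
\begin{equation}\label{young}
s_0=0,\quad0\le s_i\le\varrho s_{i-1}+t_i,\quad0<\varrho<1
\qquad\Longrightarrow\qquad\sum_is_i^2\le(1-\varrho)^{-2}\sum_it_i^2 .
\end{equation}

\section{Analyticity}\label{sec:an}

The basic result concerns the probability
$$q_\alpha(b)=\mathbb P\Big\{\min_{t\in[0,1]}Y(t)>0\Big\}.$$
It is essential for the passage to $T=\infty$ that the disc below does not
depend on $b$.

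\begin{theo}\label{th:q}
For every $\alpha_0\in(0,2)$ there are an open disc $\Delta\subset\mathbb C$
centred at $\alpha_0$ and a constant $C$ with the following property. For all
$b\in\R^2$ the function $\alpha\mapsto q_\alpha(b)$ has a holomorphic extension
to $\Delta$, measurable in $b$, and
$$|q_z(b)|\le Ce^{C|b|^2},\qquad z\in\Delta.$$
\end{theo}

We can now state the main result.

\begin{theo}\label{th:main}
The function $\alpha\mapsto\HH_\alpha$ is real-analytic on $(0,2)$. The same is
true for the Piterbarg constants
$\E{\sup_{t\ge0}Z(t)e^{-\lambda t^\alpha}}$, $\lambda>0$, and for
$\E{\max_{t\in[0,1]}B_\alpha(t)}$.
\end{theo}

\section{A lower bound and the conjecture \eqref{conj}}\label{sec:low}

\subsection{A tangent lower bound}
For $\alpha\in(0,2)$ put $\beta=(1+\alpha)/2$ and
$$\LL_\alpha=\left(\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}
{\Gamma(1+\beta)^2\sin^2(\pi\beta/2)}\right)^{1/\alpha}
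\exp\Big(\frac\gamma2\Big(\frac1\alpha-\alpha\Big)\Big).$$

\begin{theo}\label{th:low}
We have $\HH_\alpha\ge\LL_\alpha$ for all $\alpha\in(0,2)$. Moreover, there is
$\alpha_1>1$ such that $\LL_\alpha>1/\Gamma(1/\alpha)$ for all
$\alpha\in(0,\alpha_1)\setminus\{1\}$.
\end{theo}

Since $\LL_1=1=\HH_1$, analyticity forces the two graphs to be tangent at
$\alpha=1$.

\begin{korr}\label{cor:drw}
The expansion \eqref{drw} holds.
\end{korr}

\begin{remark}
\begin{enumerate}[(i)]
\item The function $1/\Gamma(1/\alpha)$ also has slope $-\gamma$ at $\alpha=1$.
Thus \eqref{conj} is right to first order there. The proof of Theorem
\ref{th:low} shows that it is wrong to second order.
\item As $\alpha\to0$ we have
$(\LL_\alpha\Gamma(1/\alpha))^\alpha\to4e^{\gamma/2-1}=1.96\ldots$, to be
compared with $1.1527$ in \cite{Har}.
\end{enumerate}
\end{remark}

\subsection{The endpoint $\alpha=2$}
Theorem \ref{th:main} does not extend to $\alpha=2$, where the slope is
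infinite.

\begin{theo}\label{th:two}
As $\ve\downarrow0$,
$$\HH_{2-\ve}=\frac1{\sqrt\pi}\Big(1+\Big(\frac14+o(1)\Big)\,\ve\ln\frac1\ve\Big).$$
\end{theo}

Theorems \ref{th:main}, \ref{th:low} and \ref{th:two} combine as follows.

\begin{theo}\label{th:conj}
Equation \eqref{conj} holds for only finitely many $\alpha\in(0,2]$. There are
$1<\alpha_1\le\alpha_2<2$ such that $\HH_\alpha>1/\Gamma(1/\alpha)$ for all
$\alpha\in(0,1)\cup(1,\alpha_1)\cup(\alpha_2,2)$.
\end{theo}

\section{Discussions}\label{sec:dis}

\subsection{The methods}
To prove Theorem \ref{th:q} we record the dyadic intervals on which $Y$ is
close to zero relative to the scale of the interval. They generate a tree,
which is finite precisely when $Y$ is positive. For real $\alpha$ large finite
trees are exponentially unlikely. The probability of a given tree extends to
complex $\alpha$ at an exponential cost, and the two-constants theorem
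reconciles these estimates. Deriving analyticity from exponential tails is a
familiar strategy in percolation \cite{Kes}, where it has also been combined
with inclusion--exclusion \cite{GP}. The multi-valued map argument in Step 2 of
the proof is borrowed from the same field.

The obstacle specific to our problem is the factor $2^{j\alpha/2}$, whose phase
is unbounded in $j$ for non-real $\alpha$. In \eqref{AR} only the ratio
$a_\alpha$ of consecutive scales occurs. We choose the events in the expansion
so that a Hardy inequality, \eqref{hardy} below, holds on them. It makes a
change of $a_\alpha$ a small perturbation at all depths simultaneously.

For Theorem \ref{th:low} we regard $Z$ as the likelihood ratio for the location
of a cusp in white noise, as in \cite{KKNH}, and estimate the location by the
maximiser of a Brownian motion with drift. The idea of bounding a supremum of
fBm from below through the maximiser of a coupled Brownian motion appears in
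Bisewski \cite{Bis}, for the expected supremum.

\subsection{What remains open}
We have not excluded finitely many solutions of \eqref{conj} in
$[\alpha_1,\alpha_2]$. Theorem \ref{th:conj} and the simulations in \cite{DY}
suggest that there are none, so that $1/\Gamma(1/\alpha)$ would be a lower
bound for $\HH_\alpha$ attained only at $\alpha=1,2$. The bound $\LL_\alpha$
cannot prove this, since it tends to $0$ as $\alpha\to2$.

\section{Proofs}\label{sec:proofs}

By the Sudakov--Fernique and Borell inequalities, locally uniformly in
$\alpha\in(0,2)$,
\begin{equation}\label{borell}
\mathbb P\Big\{\max_{t\in[0,1]}B_\alpha(t)>x\Big\}\le Ce^{-cx^2},\qquad x\ge0 .
\end{equation}

\pf{Lemma}{lem:tail}
For an integer $k\ge0$ we have $\sup_{[k,k+1]}W\le W(k)+O_k$, where $O_k$ is
distributed as $\sqrt2\max_{[0,1]}B_\alpha$. For $\theta<\theta'<1$ we have
$\E{Z(k)^{\theta'}}=e^{-\theta'(1-\theta')k^\alpha}$. H\"older's inequality and
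\eqref{borell} give $\E{\sup_{[k,k+1]}Z^\theta}\le Ce^{-ck^\alpha}$. Summation
and symmetry yield \eqref{tail}.

Let $S\in(0,1]$. By \eqref{shift},
$$\HH_\alpha(T+S)-\HH_\alpha(T)
=\mathbb E\Big\{\Big(\sup_{[-S,0]}Z-\sup_{[0,T]}Z\Big)^+\Big\}.$$
This decreases in $T$, and by Ces\`aro summation along $T=kS$ its limit is
$S\HH_\alpha$. It exceeds the limit by at most
$$\mathbb E\Big\{\min\Big(\sup_{[-1,0]}Z,\sup_{[T,\infty)}Z\Big)\Big\}
\le\mathbb E\Big\{\sup_{[-1,0]}Z^{3/2}\Big\}^{1/3}\,
\mathbb E\Big\{\sup_{[T,\infty)}Z^{3/4}\Big\}^{2/3}\le Ce^{-cT^\alpha}.$$
Adding these bounds for $T,T+1,T+2,\ldots$ gives \eqref{rate}. \QED

\pf{Lemma}{lem:coef}
We start with a Bessel inequality. Let $0<\delta\le1/2$ and let $w\ge0$ satisfy
$w(u)^2\le C\min(|u|,|u|^{-1-2\delta})$. For a finitely supported array
$v=(v_{j,k})$ with rows $v_j$ put
$$f_j(\lambda)=2^{-j/2}w(2^{-j}\lambda)\Big|\sum_kv_{j,k}e^{ik2^{-j}\lambda}\Big|.$$
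The $2\pi$-periodisations of $w(u)^2|u|^{\pm\delta}$ are bounded, so
$\int f_j^2|2^{-j}\lambda|^{\pm\delta}d\lambda\le C|v_j|^2$. By Cauchy--Schwarz,
$\int f_jf_l\le C2^{-\delta|j-l|/2}|v_j||v_l|$, and hence
\begin{equation}\label{bessel}
\int_\R\Big(\sum_jf_j(\lambda)\Big)^2d\lambda\le C|v|^2 .
\end{equation}

We may replace $g_1$ by $g_1-g_0$, which is a boundedly invertible change. Then
$g_0=b_0+N$ is independent of the other coefficients and may be dropped. The
others are of the form $\int Yd\rho_x$, with signed measures of total mass zero
and Fourier transforms
$$\hat\rho_1(\lambda)=e^{i\lambda}-1,\qquad
\hat\rho_x(\lambda)=2^{jz/2}e^{i\lambda x}(1-\cos2^{-j}\lambda),\quad j=j(x)\ge1,$$
where $z=\alpha$. By \eqref{omega} their covariance is
$$\Sigma_z(x,x')=\omega_z\int_\R\hat\rho_x(\lambda)\hat\rho_{x'}(-\lambda)
|\lambda|^{-1-z}d\lambda ,$$
and this formula defines holomorphic entries in the strip. Let
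$\alpha=\operatorname{Re}z$ and $2\delta=\min(\alpha,2-\alpha)$. We apply
\eqref{bessel} with $w(u)=(1-\cos u)|u|^{-(1+\alpha)/2}$, and note that
$\hat\rho_1|\lambda|^{-(1+\alpha)/2}\in L^2$. This gives $\|\Sigma_z\|\le C$
locally uniformly.

For real $\alpha$ put $\varphi_1(t)=(1-|t-1|)^+$, so that
$\int\varphi_xd\rho_{x'}=\ind{x=x'}$ for all $x,x'\ne0$. For a real finitely
supported $v$ let $\varphi=\sum v_x\varphi_x$ and $\rho=\sum v_x\rho_x$. By
\eqref{bessel} with $w(u)=2(1-\cos u)|u|^{(\alpha-3)/2}$ we have
$\int|\hat\varphi|^2|\lambda|^{1+\alpha}d\lambda\le C|v|^2$. Therefore
$$|v|^2=\int\varphi\,d\rho=\frac1{2\pi}\int\hat\varphi(-\lambda)\hat\rho(\lambda)\,d\lambda
\le C|v|\,(v^\top\Sigma_\alpha v)^{1/2},$$
that is, $\Sigma_\alpha\ge cI$.

Finally, let $\mu_z$ be the coefficient vector of $b_0+b_1t^z$, normalised by
$2^{jz/2}$. At $x=k2^{-j}$, with $k<2^j$ odd, its squared modulus is at most
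$Cb_1^22^{-j\alpha}k^{2\alpha-4}$. The sum over $j$ and $k$ is at most
$Cb_1^2\sum_kk^{\alpha-4}\le Cb_1^2$. \QED

\pf{Theorem}{th:q}
Take a disc $\Delta$ centred at $\alpha_0$ with closure in the strip. By Lemma
\ref{lem:coef} and Cauchy's estimate,
$\|\Sigma_z-\Sigma_{\alpha_0}\|\le C|z-\alpha_0|$. So we may assume that
$\Sigma_\alpha\ge cI$ on $\Delta\cap\R$. We shall shrink $\Delta$ finitely many
times. A parameter $K\ge1$ will be fixed in Step 3. The constants $c,C$ depend
only on $\alpha_0$, while $c_K,C_K$ may also depend on $K$.

\step{Step 1: a random tree.}
Let $\zeta_{j,x}$ be independent standard normal variables, independent of $Y$,
and put $U=y+\zeta$. Call a dyadic interval $J$ \emph{good} if
$\min U_J\ge K$ and the spread of $U_J$ is at most $3\min U_J$. Otherwise call
it \emph{bad}. Let $\bT$ consist of the root, the bad intervals and their
ancestors.

Almost surely $\max_x|\zeta_{j,x}|=O(\sqrt j)$. If $\min Y>0$, then by uniform
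continuity all sufficiently short intervals are good. Conversely, if $\bT$ is
finite, then $Y(x)\ge-2^{-j\alpha/2}\zeta_{j,x}$ for all large $j$, so $Y\ge0$.
The summand $N$ ensures that $\pk{\min Y=0}=0$. Thus, up to null sets,
$\{\min Y>0\}=\{|\bT|<\infty\}$, and
\begin{equation}\label{series}
q_\alpha(b)=\sum_{\nu\ge1}p_\nu(\alpha),\qquad
p_\nu(\alpha)=\pk{\big\lceil|\bT|+|U|^2_{V(\bT^+)}\big\rceil=\nu}.
\end{equation}

\step{Step 2: for $\alpha\in\Delta\cap\R$ we have}
\begin{equation}\label{real}
p_\nu(\alpha)\le C_Ke^{C\bb-c_K\nu}.
\end{equation}
Write $a=a_\alpha$, which stays in a compact subset of $(1,2)$. Let
$h=\Sigma_\alpha^{-1}(g-\mu_\alpha)$, each coordinate being an $L^2$-limit. This
centred Gaussian family has covariance $\Sigma_\alpha^{-1}$, and
$\Cov(h_x,g_{x'})=\ind{x=x'}$. For a tree $\sT$ with $|\sT|=n$ put
$$\EE(\sT)=|g|^2_{V(\sT^{++})}+|h|^2_{V(\sT^{++})}+|\zeta|^2_{V(\sT^{++})}.$$
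This is the squared norm of a Gaussian vector of dimension at most $Cn$, with
covariance of norm at most $C$ and mean of norm at most $C|b|$. Hence
$\E{e^{c\EE(\sT)}}\le e^{C(n+\bb)}$. A union bound gives a constant $C_0$ with
\begin{equation}\label{energy}
\pk{\EE(\sT)>C_0n+s\text{ for some }\sT\text{ with }|\sT|=n}\le e^{C\bb-n-cs},
\qquad s\ge0 .
\end{equation}

We claim that if $Y\ge0$ and $\bT=\sT$, then
\begin{equation}\label{det}
|y|^2_{V(\sT^{++})}\le C(K^2n+\EE(\sT)).
\end{equation}
Let $s_J\ge0$ and $d_J$ be the minimum and the spread of $y_J$. If $J$ has
parent $\hat J$, put $G_J=|g_x|$, where $x$ is the midpoint of $\hat J$. For the
root put $G_J=|g_0|+|g_1|$. Then $\sum_{J\in\sT^{++}}G_J^2\le2\EE(\sT)$. On the
two children of $\hat J$ the vector $aPy$ has spread $ad_{\hat J}/2$ and minima
$as_{\hat J}$ and $a(s_{\hat J}+d_{\hat J}/2)$. By \eqref{AR},
\begin{equation}\label{rec}
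d_J\le\tfrac a2d_{\hat J}+G_J,\qquad s_{\hat J}\le a^{-1}(s_J+G_J),\qquad
\max y_J\le a\max y_{\hat J}+G_J .
\end{equation}

Call $J$ \emph{steep} if $d_J>2s_J$. The \emph{heir} of a steep interval is the
child containing the endpoint at which $Y$ is smaller. If $J$ is neither the
root nor an heir, the spread of $(aPy)_J$ is at most its minimum, so
$d_J\le s_J+2G_J$. Hence every steep $J$ which is not an heir satisfies
$d_J\le4G_J$; this is also true of the root. The steep members of $\sT$ split
into disjoint descending chains, each of which starts with such an interval
and continues through heirs. The first inequality in \eqref{rec} and
\eqref{young} give
$$\sum_{J\in\sT\text{ steep}}d_J^2\le C\EE(\sT).$$

If $J$ is bad, then $s_J<K+|\zeta_J|$ or $3s_J<d_J+5|\zeta_J|$. In both cases
$$s_J\le K+5|\zeta_J|+d_J\ind{J\text{ is steep}}.$$
Choose a child in $\sT$ for each member of $\sT$ which is not a leaf. This
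splits $\sT$ into disjoint chains ending at leaves. A leaf is either bad, or it
is the root, in which case $s_J\le G_J$. Going up the chains with the second
inequality in \eqref{rec} and \eqref{young}, we get
$\sum_{J\in\sT}s_J^2\le C(K^2n+\EE(\sT))$. Since $d_J\le2s_J$ unless $J$ is
steep, the same bound holds for $\sum_{J\in\sT}|y_J|^2$. The third inequality
in \eqref{rec} extends it to $\sT^{++}$, which proves \eqref{det}.

Next we bound the probability of
$\Omega_n=\{\min Y>0,\ |\bT|=n,\ \EE(\bT)\le C_0n\}$. By \eqref{det} there is
$L$, depending only on $K$ and $\alpha_0$, such that on $\Omega_n$ at least
$n/2$ of the midpoints $x$ of the intervals in $\partial\bT$ satisfy
\begin{equation}\label{low}
y_{j(x),x}<L,\qquad|h_x|\le L .
\end{equation}
Let $S$ be the set of midpoints of a finite family of dyadic intervals with
disjoint interiors. Put $\varphi_S=\sum_{x\in S}\varphi_x$ and
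$h_S=\sum_{x\in S}h_x$. Let $E_S$ be the set of strictly positive $f\in C[0,1]$
with $f(x)<L\varphi_x(x)$ for all $x\in S$. A function in $E_S-L\varphi_S$ is
negative on $S$ and positive outside the interiors of the intervals of the
family. These intervals are therefore exactly the maximal dyadic intervals at
whose midpoints it is negative. Consequently the sets $E_S-L\varphi_S$ are
pairwise disjoint.

We have $\Cov(h_S,Y(\cdot))=\varphi_S$, because both sides are continuous and
have the same coefficients. Also $\Var h_S\le C|S|$. By the Cameron--Martin
formula,
$$1\ge\sum_S\pk{Y+L\varphi_S\in E_S}
=\sum_S\E{\ind{Y\in E_S}e^{Lh_S-L^2\Var(h_S)/2}}
\ge\pk{\Omega_n}(1+e^{-CL^2})^{n/2}.$$
In the last step we kept, on $\Omega_n$, only the subsets $S$ of the midpoints
satisfying \eqref{low}. With \eqref{energy} we obtain
$\pk{|\bT|=n}\le e^{-c_Kn}+e^{C\bb-n}$.

On the event defining $p_\nu$ we have $\nu\le C_K(|\bT|+\EE(\bT))$, by
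\eqref{det}. So either $c_K\nu\le|\bT|<\infty$ or
$\EE(\bT)>C_0|\bT|+c_K\nu$. Summing the last bound and \eqref{energy} over $n$
proves \eqref{real}.

\step{Step 3: for suitable $\Delta$ and $K$, each $p_\nu$ extends
holomorphically to $\Delta$, and}
\begin{equation}\label{complex}
|p_\nu(z)|\le e^{C(\nu+\bb)}.
\end{equation}
Fix a tree $\sT$ with $n=|\sT|\le\nu$. Let $A$ be the event that all leaves of
$\sT$ other than the root are bad, all members of $\partial\sT$ are good, and
$\lceil n+|U|^2_{V(\sT^+)}\rceil=\nu$. A \emph{defect} is a bad interval outside
$\sT^+$ all of whose strict ancestors outside $\sT$ are good. The contribution
of $\{\bT=\sT\}$ to $p_\nu$ is the probability that $A$ occurs and there is no
defect. By inclusion--exclusion it equals
\begin{equation}\label{IE}
\sum_F(-1)^{|F|}\,\pk{A\text{ occurs and all members of }F\text{ are defects}},
\end{equation}
where $F$ runs over the finite sets of pairwise non-nested intervals outside
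$\sT^+$. We show below that the series converges absolutely. Then there are
almost surely finitely many defects on $A$, and Fubini's theorem justifies
\eqref{IE}.

Let $\sT_F$ be the smallest tree containing $\sT^+\cup F$. Put
$\ell=|\sT_F\setminus\sT^+|$ and $V=V(\sT_F)$, so that $|V|\le2(2n+1+\ell)$.
Given $\sT$, the tree $\sT_F$ determines $F$. Hence at most $4^{2n+1+\ell}$
sets $F$ have a given $\ell$. The event in \eqref{IE} has the form
$\{U|_V\in\mathcal B\}$, where the Borel set $\mathcal B\subset\R^V$ depends
neither on $\alpha$ nor on $b$. From now on all vectors and matrices are
restricted to $V$, and $a=a_{\alpha_0}$.

We first prove that for $u\in\mathcal B$ and $r=(I-aP)u$,
\begin{equation}\label{hardy}
|u|^2\le\nu+C|r|^2,\qquad K^2\ell\le C|r|^2 .
\end{equation}
Let $\mathcal G$ be the set of strict ancestors of members of $F$ which lie
outside $\sT$. They are all good. Write now $s_J=\min u_J$. If $J'\in\sT_F$ is a
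child of $J\in\mathcal G$, then
$$s_{J'}\ge as_J-|r_{J'}|,\qquad
\text{spread of }u_{J'}\le\tfrac32as_J+2|r_{J'}|,\qquad
|u_{J'}|\le C s_J+|r_{J'}| .$$
So $J'$ is good whenever $|r_{J'}|\le\min(a-1,\frac3{10})s_J$. It follows that
$s_J\le C|r_{J'}|$ if $J'\in F$, while $s_J\le a^{-1}(s_{J'}+|r_{J'}|)$ if
$J'\in\mathcal G$. Choose one child in $\sT_F$ for each member of $\mathcal G$.
This splits $\mathcal G\cup F$ into disjoint chains ending in $F$, and
\eqref{young} gives
$$K^2|\mathcal G|\le\sum_{J\in\mathcal G}s_J^2\le C|r|^2.$$
Every member of $\sT_F\setminus\sT^+$ is a child of a member of $\mathcal G$,
and $|u|^2_{V(\sT^+)}\le\nu$. This proves \eqref{hardy}.

By \eqref{AR}, the vector $(I-a_\alpha P)U=g+(I-a_\alpha P)\zeta$ has mean
$\mu_\alpha$ and covariance $S_\alpha$, where
$$S_z=\Sigma_z+(I-a_zP)(I-a_zP)^\top.$$
We claim that $S_{\alpha_0}\ge cI$ uniformly in $V$. For fixed $x$, the levels
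$j$ with $(j,x)\in V$ form an interval of integers starting at $j(x)$. Given
$v\in\R^V$, put $v'_{j,x}=-\sum_{i>j}a^{j-i}v_{i,x}$, the sum being over
$(i,x)\in V$. Then $v''=v-(I-aP)v'$ is supported on the new vertices, and
$|v'|+|v''|\le C|v|$. On the new vertices $\Sigma_{\alpha_0}\ge cI$. Thus
$$|v|^2=\langle(I-aP)^\top v,v'\rangle+\langle v,v''\rangle
\le C|v|\,(v^\top S_{\alpha_0}v)^{1/2},$$
as claimed. Moreover $\|S_{\alpha_0}\|\le C$ and
$\|S_z-S_{\alpha_0}\|\le C|z-\alpha_0|$. After shrinking $\Delta$ we therefore
have $\|S_z^{-1}\|\le C$ and $\operatorname{Re}S_z^{-1}\ge cI$ on $\Delta$, for
all $V$.

As $P$ is nilpotent, $\det(I-a_\alpha P)=1$. Hence $U$ has the density
$f_\alpha$, where
$$f_z(u)=\det(2\pi S_z)^{-1/2}\exp\big(-\tfrac12w^\top S_z^{-1}w\big),\qquad
w=(I-a_zP)u-\mu_z .$$
We take the holomorphic branch of the root which is positive at $\alpha_0$. The
vector $r$ is real and $|w-r|^2\le C(|z-\alpha_0|^2|u|^2+\bb)$. So for some
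$c_1>0$,
$$|f_z(u)|\le C^{|V|}\exp\big(-3c_1|r|^2+C|z-\alpha_0|^2|u|^2+C\bb\big).$$
Shrink $\Delta$ once more, independently of $K$. Then \eqref{hardy} gives
$$|f_z(u)|\le e^{C(\nu+\ell+\bb)-cK^2\ell}\,e^{-c_1|r|^2},\qquad
u\in\mathcal B,\ z\in\Delta .$$
The map $u\mapsto r$ preserves Lebesgue measure. Thus
$\int_{\mathcal B}f_z(u)du$ is holomorphic on $\Delta$, continuous in $b$, and
bounded by $e^{C(\nu+\ell+\bb)-cK^2\ell}$. Now fix $K$ so large that
$4e^{C-cK^2}\le1/2$. The series \eqref{IE}, with these integrals as its terms,
converges absolutely and uniformly on $\Delta$ and is bounded by
$e^{C(\nu+\bb)}$. Summing over the at most $4^{\nu+1}$ trees with
$|\sT|\le\nu$ proves \eqref{complex}.

\step{Step 4.} By \eqref{real}, \eqref{complex} and Lemma \ref{lem:two}, the
series \eqref{series} converges uniformly on a smaller disc which does not
depend on $b$. Its sum is bounded there by $Ce^{C\bb}$. \QED

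\pf{Theorem}{th:main}
Fix $\alpha_0$ and a disc $\Delta$ as in Theorem \ref{th:q}, with closure in the
strip. A function $f$ on $\Delta\cap\R$ is analytic at $\alpha_0$ if there are
holomorphic functions $f_n$ with
\begin{equation}\label{crit}
|f_n|\le Ce^{Cn}\ \text{ on }\Delta,\qquad|f_n-f|\le Ce^{-cn}\ \text{ on }\Delta\cap\R .
\end{equation}
This follows from Lemma \ref{lem:two} applied to $f_{n+1}-f_n$.

For $d\ge0$ let $M_d=\max_{t\in[0,1]}(\sqrt2B_\alpha(t)-d\,t^\alpha)$. By
symmetry $q_\alpha(x,d)=\pk{M_d+N<x}$. So for $r\ge1$,
$$G_\alpha(r,d):=\E{e^{rM_d}}=e^{-r^2/2}\int_\R re^{rx}(1-q_\alpha(x,d))\,dx .$$
Let $\tilde G_z(r,d)$ be the right-hand side with $q_z$ in place of $q_\alpha$
and the integral restricted to $|x|\le Ar$. We have $M_d\le M_0$. By
\eqref{borell} we can thus fix $A$ so that
$|G_\alpha-\tilde G_\alpha|\le Ce^{-r^2}$ on $\Delta\cap\R$, for all $r\ge1$ and
$d\ge0$. By Theorem \ref{th:q}, $\tilde G_z(r,d)$ is holomorphic on $\Delta$ and
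bounded by $Ce^{C(r^2+d^2)}$.

Self-similarity gives $G_\alpha(r,r)=\HH_\alpha(r^{2/\alpha})$. By
\eqref{rate} with $T=n^{1/\alpha}$ and $T'=(4n)^{1/\alpha}$, the functions
$$f_n(z)=\frac{\tilde G_z(2\sqrt n,2\sqrt n)-\tilde G_z(\sqrt n,\sqrt n)}
{(4^{1/z}-1)\,n^{1/z}}$$
satisfy \eqref{crit} with $f(\alpha)=\HH_\alpha$. The denominator is bounded away
from zero because $\operatorname{Re}(1/z)\ge c$.

For the Piterbarg constant take $f_n(z)=\tilde G_z(\sqrt n,(1+\lambda)\sqrt n)$.
This corresponds to the horizon $T=n^{1/\alpha}$. By \eqref{shift} the times
beyond $T$ contribute at most
$\HH_\alpha(1)\sum_{k\ge\lfloor T\rfloor}e^{-\lambda k^\alpha}\le Ce^{-cn}$. For
$\E{M_0}=\E{M_0+N}$ take
$f_n(z)=\int_0^{\sqrt n}(1-q_z(x,0)-q_z(-x,0))dx$ and use \eqref{borell}. \QED

\pf{Theorem}{th:low}
Let $B$ be a two-sided standard Brownian motion and put
$$p=1/\alpha,\qquad m(t)=k|t|^\beta,\qquad
k=\Big(\frac{\omega_\alpha}{2\pi\omega_\beta^2}\Big)^{1/2}.$$
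In this notation $\LL_\alpha=(2k^2)^pe^{\gamma(p-\alpha)/2}$.

\step{Step 1: an estimator.}
Since $1/2<\beta<3/2$, the function $\chi_t=m'-m'(\cdot-t)$ is in $L^2(\R)$. By
\eqref{omega} its Fourier transform has modulus
$2\pi k\omega_\beta|1-e^{i\lambda t}||\lambda|^{-\beta}$. Plancherel's theorem
gives
$$\|\chi_t-\chi_s\|_2^2=4\pi k^2\omega_\beta^2\omega_\alpha^{-1}|t-s|^\alpha=2|t-s|^\alpha.$$
So we may take for $W$ a continuous version of
$\int\chi_tdB-\frac12\|\chi_t\|_2^2$. Let $\tau$ be the almost surely unique
maximiser of $B-m$ over $\R$; it exists because $\beta>1/2$. Under the measure
$Z(t)\,d\mathbb P$, the increments of $B-m$ are those of a Brownian motion minus
$m(\cdot-t)$. Thus $\tau-t$ has under this measure the law which $\tau$ has
under $\mathbb P$. Hence
$$T\,\pk{0\le\tau\le\delta}=\int_0^T\E{Z(t)\ind{0\le\tau-t\le\delta}}dt
\le\delta\,\HH_\alpha(T),$$
and so $\pk{0\le\tau\le\delta}\le\delta\HH_\alpha$ for all $\delta>0$. The
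maximiser over $[-T,T]$ equals $\tau$ for large $T$, and its density $\pi_T$ is
given by Lemma \ref{lem:den}. Fatou's lemma yields
\begin{equation}\label{fatou}
\HH_\alpha\ge\frac1\delta\int_0^\delta\liminf_{T\to\infty}\pi_T(t)\,dt .
\end{equation}

\step{Step 2: a trial law.}
We bound from below the quantity $Q(h,T)$ of Lemma \ref{lem:den}. Let
$X_s=\mathbf B_s+m(s)\Theta$, $s\ge0$, where $\mathbf B$ is a Brownian motion in
$\R^3$ and $\Theta$ is independent and uniform on the unit sphere. By Bayes'
formula,
$$\E{\Theta\mid X_s}=L\big(m(s)|X_s|/s\big)\frac{X_s}{|X_s|},\qquad
L(u)=\coth u-\frac1u\in[0,1).$$
We use the mimicking theorem \cite[Corollary 3.7]{BS}. It states that if
$dX_s=v_sds+d\mathbf B_s$ with $v$ adapted and
$\mathbb E\int_0^T|v_s|ds<\infty$ for all $T$, then the equation with Markovian
drift $\E{v_s\mid X_s=\cdot}$ has a weak solution $\hat X$ such that $\hat X_s$
and $X_s$ have the same law for each $s$.

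Put $R=|\hat X|$ and $L_s=L(m(s)R_s/s)$. The drift of $\hat X$ is radial, of
length $m'(s)L_s\le m'(s)$, and $m'\in L^2(0,T)$. By Girsanov's theorem the law
of $\hat X$ on $[0,T]$ is equivalent to Wiener measure, with relative entropy
$\frac12\int_0^Tm'(s)^2\E{L_s^2}ds$. By It\^o's formula $R$ is a Brownian motion
plus the drift $(1/R_s+m'(s)L_s)ds$. We change measure to the law of $\hat X$
and apply Jensen's inequality. For $h=m'(\cdot\pm t)$ this gives
$$\ln Q(h,T)\ge\Lambda(h,T):=\int_0^Th(s)\,\E{1/R_s}ds
-\frac12\int_0^T\E{(h(s)-m'(s)L_s)^2}ds-\E{\ln R_T}.$$
Only the one-dimensional laws of $R$ enter here, and they are those of $|X|$.

\step{Step 3: evaluation.}
Put $x=x_s=m(s)/\sqrt s=ks^{\alpha/2}$, so that $ds/s=2p\,dx/x$. Note that
$2p\beta=1+p$. The Newtonian potential of a Gaussian gives
$\E{1/R_s}=\pk{|N|\le x_s}/m(s)\le s^{-1/2}$. Since
$\E{\ln|N|}=-(\gamma+\ln2)/2$, we get
$$\int_0^Tm'(s)\E{1/R_s}ds=(1+p)\E{\ln^+\frac{x_T}{|N|}}
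\ge p\ln k+\ln m(T)+(1+p)\frac{\gamma+\ln2}2 .$$
Next, $\E{\ln R_T}\le\frac12\ln(m(T)^2+3T)=\ln m(T)+o(1)$. Finally
$m'(s)^2ds=2p\beta^2x\,dx$, so Lemma \ref{lem:gamma} gives
\begin{equation}\label{kin}
\frac12\int_0^\infty m'(s)^2\E{(1-L_s)^2}ds=p\beta^2\gamma .
\end{equation}
Therefore
$$\liminf_{T\to\infty}2\Lambda(m',T)\ge2p\ln k+(1+p)(\gamma+\ln2)
-\frac\gamma2(p+2+\alpha)=\ln(2\LL_\alpha).$$

For $h=m'(\cdot\pm t)$ with $t>0$, put $\eta=h-m'$. Then
$$\Lambda(h,T)-\Lambda(m',T)=\int_0^T\eta(s)\big(\E{1/R_s}-m'(s)\E{1-L_s}\big)ds
-\frac12\int_0^T\eta(s)^2ds .$$
We have $\|\eta\|_2^2\le2t^\alpha$. By scaling,
$\int_0^\infty|\eta(s)|s^{-1/2}ds\le Ct^{\alpha/2}$; the integral converges
because $1/2<\beta<3/2$. By \eqref{kin} and Cauchy--Schwarz, the difference is
thus $O(t^{\alpha/2})$ as $t\to0$, uniformly in $T$. Lemma \ref{lem:den} now
gives $\liminf_T\pi_T(t)\ge\LL_\alpha e^{-Ct^{\alpha/2}}$ for $0<t\le1$. Letting
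$\delta\to0$ in \eqref{fatou} proves that $\HH_\alpha\ge\LL_\alpha$.

\step{Step 4: comparison with \eqref{conj}.}
Let
$$\Phi(\alpha)=\alpha\ln\big(\LL_\alpha\Gamma(1/\alpha)\big)
=\ln\frac{\omega_\alpha}{\pi\omega_\beta^2}+\frac\gamma2(1-\alpha^2)
+\alpha\ln\Gamma(1/\alpha).$$
Write $\psi=\Gamma'/\Gamma$. Since $\psi(1)=-\gamma$, we have
$\Phi(1)=\Phi'(1)=0$. Further,
$$\Phi''(\alpha)=\psi'(1+\alpha)-\frac12\psi'(1+\beta)
-\frac{\pi^2}{4\sin^2(\pi\alpha/2)}+\frac{\pi^2}{8\sin^2(\pi\beta/2)}
-\gamma+\frac{\psi'(1/\alpha)}{\alpha^3}.$$
Let $\alpha\le1$, so that $\beta\ge\alpha$. As $\psi'$ decreases, the first two
terms add up to at least $\psi'(2)/2=\pi^2/12-1/2$. The function
$$\frac{\pi^2}{4\sin^2(\pi\alpha/2)}-\frac1{\alpha^2}=\sum_{n\ne0}\frac1{(\alpha+2n)^2}$$
is even and convex on $(-2,2)$, so on $(0,1]$ it is at most $\pi^2/4-1$. The
standard bound $\psi'(x)\ge1/x+1/(2x^2)$ shows that the last term is at least
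$\alpha^{-2}+1/2$. Altogether,
$$\Phi''(\alpha)\ge\frac{\pi^2}{12}-\frac12-\frac{\pi^2}4+1+\frac{\pi^2}8-\gamma+\frac12
=1-\frac{\pi^2}{24}-\gamma>0.01,\qquad0<\alpha\le1 .$$
By continuity $\Phi$ is strictly convex on $(0,\alpha_1)$ for some
$\alpha_1>1$. Hence it is positive there, except at $1$. \QED

\pf{Corollary}{cor:drw}
The function $\HH_\alpha-\LL_\alpha$ is analytic and non-negative, and it
vanishes at $\alpha=1$. So it is $O((\alpha-1)^2)$. Since
$\ln(\omega_\alpha/(\pi\omega_\beta^2))=O((\alpha-1)^2)$, we have
$\LL_\alpha=1-\gamma(\alpha-1)+O((\alpha-1)^2)$. \QED

\pf{Theorem}{th:two}
Let $\alpha=2-\ve$ with $\ve$ small.

\step{Upper bound.}
We use the following comparison theorem, see \cite[Theorem 3.1]{DH} and
\cite{DHN}. For continuous centred Gaussian processes $V$ with stationary
increments and $V(0)=0$, the quantity
$\E{\sup_{t\in[0,T]}e^{V(t)-\Var V(t)/2}}$ is non-decreasing in the variance
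function. The interpolation below is of the kind used in \cite{DK,DHN}. The
weighted arithmetic--geometric mean inequality gives
$$|t|^\alpha\le k_1|t|+k_2t^2,\qquad k_1=\ve^{(3-\ve)/2},\quad
k_2=(1-\ve)\ve^{-\ve/2}.$$
Put $Z_1(t)=\exp(\sqrt{2k_1}B_1(t)-k_1|t|)$. Integrating out $N$, we obtain
$$\HH_\alpha(T)\le\mathbb E\Big\{\sup_{t\in[0,T]}Z_1(t)e^{\sqrt{2k_2}Nt-k_2t^2}\Big\}
=\sqrt{\frac{k_2}\pi}\int_\R\mathbb E\Big\{\sup_{t\in[0,T]}Z_1(t)e^{-k_2(t-s)^2}\Big\}ds .$$
By \eqref{shift} for $Z_1$, the integrand is at most
$A\exp(-k_2\operatorname{dist}(s,[0,T])^2)$, where
$A=\mathbb E\{\sup_{t\in\R}Z_1(t)e^{-k_2t^2}\}$. By Brownian scaling,
$$A\le\mathbb E\Big\{\exp\Big((4k_1^2/k_2)^{1/3}\sup_{t\in\R}(B_1(t)-t^2)\Big)\Big\}=1+O(\ve),$$
since the supremum has an exponential moment. Thus
$\sqrt\pi\HH_\alpha\le A\sqrt{k_2}\le1+\frac\ve4\ln\frac1\ve+O(\ve)$.

\step{Lower bound.}
Let $M=\max_\R W$ and let $\tau$ now be the smallest maximiser of $W$. By
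\eqref{tail} both exist, and $\E{e^{\theta M}}<\infty$ for $\theta<1$. We claim
that
\begin{equation}\label{pit}
2\Gamma(1+1/\alpha)(1-\theta)^{-1/\alpha}\,\HH_\alpha\ge\E{e^{\theta M}},
\qquad\theta\in(0,1).
\end{equation}
By \eqref{shift} the measure $\E{e^M\ind{\tau\in\cdot}}$ is translation
invariant, and it gives $[0,T]$ mass at most $\HH_\alpha(T)$. So it is at most
$\HH_\alpha$ times Lebesgue measure. The left-hand side of \eqref{pit} is
therefore at least
$$\E{e^{M-(1-\theta)|\tau|^\alpha}}\ge\E{e^{\theta M}}
+(1-\theta)\E{(M-|\tau|^\alpha)e^{\theta M}}.$$
For $\theta<d<1$ the variable $\max_t(\sqrt2B_\alpha(t)-d|t|^\alpha)$ is at
least $M+(1-d)|\tau|^\alpha$, and by scaling it has the law of $M/d$. Hence
$\E{e^{\theta M/d}-e^{\theta M}}\ge\theta(1-d)\E{|\tau|^\alpha e^{\theta M}}$.
Dividing by $1-d$ and letting $d\uparrow1$ gives
$\E{(M-|\tau|^\alpha)e^{\theta M}}\ge0$, which proves \eqref{pit}.

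Let $\xi=2^{-\alpha/2}(B_\alpha(1)-B_\alpha(-1))$, which is standard normal.
Write $\sqrt2B_\alpha=\xi\kappa+X$ with $X$ independent of $\xi$ and
$$\kappa(t)=2^{-(1+\alpha)/2}(|t+1|^\alpha-|t-1|^\alpha).$$
Locally uniformly in $t$ we have $\kappa'(t)=\sqrt2+O(\ve)$ and
$|t|^\alpha=t^2+O(\ve)$. Fix $x\in\R$ and put $t_x=x/\sqrt2$ and
$s^2=\ve\ln(1/\ve)$. For fixed $u\ne v$,
\begin{align*}
x\kappa(t_x+su)-|t_x+su|^\alpha&=x^2/2-s^2u^2+O(\ve),\\
\Var\big(X(t_x+su)-X(t_x+sv)\big)&=2s^2(u-v)^2\big(s^{-\ve}-1+O(\ve)\big)\sim s^4(u-v)^2 .
\end{align*}
So the finite-dimensional laws of the centred Gaussian process
$s^{-2}(X(t_x+su)-X(t_x))$ converge to those of $Nu$. Put
$D_\ve(x)=\E{M\mid\xi=x}-x^2/2$. Maximising over finite sets of $u$ and using
$\E{X(t_x)}=0$, we find
$$\liminf_{\ve\to0}s^{-2}D_\ve(x)\ge\mathbb E\Big\{\sup_{u\in\R}(Nu-u^2)\Big\}=\frac14 .$$
Also $D_\ve(x)\ge x\kappa(t_x)-|t_x|^\alpha-x^2/2\ge-C\ve(1+|x|^3)$ for all $x$.
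Jensen's inequality and Fatou's lemma now give
$$\E{e^{\theta M}}\ge\E{e^{\theta\xi^2/2}(1+\theta D_\ve(\xi))}
\ge(1-\theta)^{-1/2}\big(1+(\theta/4-o(1))s^2\big).$$
For fixed $\theta$, the factor of $\HH_\alpha$ in \eqref{pit} is
$\sqrt\pi(1-\theta)^{-1/2}(1+O(\ve))$. Thus
$\liminf s^{-2}(\sqrt\pi\HH_\alpha-1)\ge\theta/4$, and we let
$\theta\uparrow1$. \QED

\pf{Theorem}{th:conj}
The strict inequality on $(0,\alpha_1)\setminus\{1\}$ follows from Theorem
\ref{th:low}. On some interval $(\alpha_2,2)$ it follows from Theorem
\ref{th:two}, because $1/\Gamma(1/\alpha)=\pi^{-1/2}+O(2-\alpha)$. By Theorem
\ref{th:main} the function $\HH_\alpha-1/\Gamma(1/\alpha)$ is analytic on
$(0,2)$. It does not vanish identically, and its zeros in $(0,2)$ lie in the
compact set $[1,\alpha_2]$. So there are finitely many of them. \QED

\section{Appendix}\label{sec:app}

\begin{lem}\label{lem:two}
Let $\Delta$ be an open disc with real centre and let $c,C>0$. There are a
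concentric disc $\Delta'$ and a constant $C'$ with the following property. If
$A>0$ and the holomorphic functions $f_n$, $n\ge1$, satisfy $|f_n|\le Ae^{Cn}$
on $\Delta$ and $|f_n|\le Ae^{-cn}$ on $\Delta\cap\R$, then
$\sum_n\sup_{\Delta'}|f_n|\le C'A$.
\end{lem}

\pf{Lemma}{lem:two}
Let $\vartheta(z)$ be the harmonic measure of the circular arc in the half-disc
containing $z$. The two-constants theorem gives
$|f_n(z)|\le A\exp(n(C\vartheta(z)-c(1-\vartheta(z))))$. As $z$ tends to the
centre, $\vartheta(z)\to0$. Hence $|f_n|\le Ae^{-cn/2}$ on a small concentric
disc. \QED

\begin{lem}\label{lem:den}
Let $B$ be a two-sided standard Brownian motion and let $m(t)=k|t|^\beta$ with
$\beta>1/2$. The maximiser of $B-m$ over $[-T,T]$ has the density
$$\pi_T(t)=\tfrac12\,Q(m'(\cdot+t),T-t)\,Q(m'(\cdot-t),T+t),\qquad|t|<T.$$
Here, with $R$ a three-dimensional Bessel process started at $0$,
$$Q(h,T)=\E{\frac1{R_T}\exp\Big(\int_0^Th\,dR-\frac12\int_0^Th(s)^2ds\Big)}.$$
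\end{lem}

\pf{Lemma}{lem:den}
The maximiser of $B$ over $[-T,T]$ has density $1/(\pi\sqrt{T^2-t^2})$. Given
that it equals $t$, the processes $R^\pm_s=B(t)-B(t\pm s)$ are independent
Brownian meanders of lengths $T\mp t$ \cite{Den}. A meander of length $l$ has
density $\sqrt{\pi l/2}/R_l$ with respect to the law of the Bessel process
\cite{Imh}. The law of $B-m$ has density
$\exp(-\int_{-T}^Tm'dB-\frac12\int_{-T}^T(m')^2)$ with respect to that of $B$.

The stochastic integral is a pathwise functional. Indeed, we can integrate by
parts on each side of $0$, because $B$ is H\"older continuous of some order
greater than $1-\beta$. As $m'$ is odd,
$$-\int_{-T}^Tm'dB=\int_0^{T-t}m'(s+t)\,dR^+_s+\int_0^{T+t}m'(s-t)\,dR^-_s .$$
The integral of $(m')^2$ splits in the same way. Multiplying the densities
gives the claim. \QED

\begin{lem}\label{lem:gamma}
Let $\varrho_x$ be the norm of a Gaussian vector in $\R^3$ with identity
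covariance and mean of length $x$, and let $L(u)=\coth u-1/u$. Then
$$\int_0^\infty x\,\E{(1-L(x\varrho_x))^2}dx=\gamma .$$
\end{lem}

\pf{Lemma}{lem:gamma}
The density of $\varrho_x$ is $\sqrt{2/\pi}\,(r/x)\sinh(xr)e^{-(x^2+r^2)/2}$.
Substitute $u=xr$ for $x$ and use
$\int_0^\infty e^{-(r^2+u^2/r^2)/2}dr=\sqrt{\pi/2}\,e^{-u}$. With $v=2u$ the
integral becomes
$$\int_0^\infty e^{-u}\sinh u\,(1-L(u))^2du
=\int_0^\infty(1-e^{-v})\Big(\frac1v-\frac1{e^v-1}\Big)^2dv .$$
The last integrand equals
$$\Big(\frac{1-e^{-v}}{v^2}-\frac{e^{-v}}v\Big)+\Big(\frac1{e^v-1}-\frac{e^{-v}}v\Big)-e^{-v}.$$
The first bracket is the derivative of $-(1-e^{-v})/v$ and integrates to $1$.
The second is the classical integrand for $\gamma$. The total is
$1+\gamma-1$. \QED

\end{document}
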